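\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\capa}{\operatorname{cap}}

\title[Curved Strips and Slabs]{Decoupling for Curved Strips and Slabs on the Paraboloid in $\R^n$}
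\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glidewell recently proved $\ell^2(L^{10/3})$ decoupling for the paraboloid in $\R^3$ into parallel straight strips. We prove $\ell^2(L^p)$ decoupling in every dimension $n\ge 3$, in the sharp range $2\le p\le\frac{2(n+2)}{n}$, for strips that follow arbitrary smooth curves. The curves need not be parallel. This comes from an inequality for arbitrary unions of caps, whose constant is a power of the $L^2$ norm of a Nikodym maximal operator. The proof uses refined decoupling and no Furstenberg estimate. Using also a recent incidence theorem of OpenAI, we obtain the sharp range $2\le p\le\frac{2(n+3)}{n+1}$ for two-dimensional slabs.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $d=n-1$, and write points of $\R^n$ as $z=(x,t)\in\R^d\times\R$. We normalize the paraboloid as
$$\M=\{(\xi,-|\xi|^2/2):\xi\in[-1,1]^d\},$$
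so that $(\xi,1)$ is a normal vector. Its vertical $R^{-1}$-neighborhood is divided into canonical caps $\theta$, which lie over cubes of side $R^{-1/2}$ with centers $c_\theta$. An \emph{ensemble} is a union of caps. Throughout, $\{S\}$ is a collection of ensembles such that each cap lies in $O(1)$ of them, and
$$F=\sum_SF_S,\qquad F_S\in L^2(\R^n),\qquad \operatorname{supp}\wh{F_S}\subset S.$$

We call $S$ a \emph{curved strip} if the centers of its caps are within $O(R^{-1/2})$ of a curve $\gamma_S:[0,1]\to\R^d$. Each $C^j$ norm of $\gamma_S$ must be bounded independently of $S$ and $R$. We call $S$ a \emph{$k$-slab} if these centers are within $O(R^{-1/2})$ of an affine $k$-plane. No relation is assumed between the curves, or the planes, of different ensembles.

\begin{theorem}\label{thm:strips}
If each $S$ is a curved strip and $2\le p\le\frac{2(n+2)}{n}$, then
\begin{equation}\label{eq:dec}
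\|F\|_{L^p(\R^n)}\lessapprox\Big(\sum_S\|F_S\|_{L^p(\R^n)}^2\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:slabs}
If each $S$ is a $2$-slab, then \eqref{eq:dec} holds for $2\le p\le\frac{2(n+3)}{n+1}$.
\end{theorem}

Subsection \ref{sub:example} shows that the first range is optimal, and so is the second when $n\ge4$. For $n=3$ and parallel straight strips, Theorem \ref{thm:strips} is the main theorem of Glidewell \cite{Gl}, which answered two questions of Demeter \cite{De}. Our proofs allow fixed dilates of the caps, so multiplication by a bump function gives the local form stated in \cite{Gl}. Already in $\R^3$ there are new cases at $p=\frac{10}3$, such as concentric annuli of width $R^{-1/2}$.

Theorem \ref{thm:strips} depends only on published results. Theorem \ref{thm:slabs} also uses one theorem from the preprint \cite{OAI}, stated below as Theorem \ref{thm:OAI}.

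Both results follow from a square-function estimate. Let $F_{S,\theta}$ be the Fourier restriction of $F_S$ to $\theta$, and put $\bS_SF=(\sum_{\theta\subset S}|F_{S,\theta}|^2)^{1/2}$. Let
\begin{equation}\label{eq:tube}
T_\theta=\{(x,t):|x-tc_\theta|_\infty\le R^{1/2}/2,\ |t|\le R/2\},
\end{equation}
and let $\bN(S)\ge1$ be the norm on $L^2(\R^n)$ of the Nikodym maximal operator
$$\mathcal N_Sh(z)=\max_{\theta\subset S}\frac1{|T_\theta|}\int_{z+T_\theta}|h|.$$

\begin{theorem}\label{thm:strong}
\textup{(a)} For arbitrary ensembles and $2\le p\le\frac{2(n+2)}n$,
$$\|F\|_p\lessapprox\Big(\sum_S\bN(S)^{2-\frac4p}\|\bS_SF\|_p^2\Big)^{1/2}.$$

\textup{(b)} For $2$-slabs and $2\le p\le\frac{2(n+3)}{n+1}$, we have $\|F\|_p\lessapprox(\sum_S\|\bS_SF\|_p^2)^{1/2}$.
\end{theorem}

Rubio de Francia's inequality for cubes \cite{Jo}, applied at each fixed $t$, gives $\|\bS_SF\|_p\lesssim\|F_S\|_p$. Curved strips satisfy $\bN(S)\lessapprox1$ by Lemma \ref{lem:nikodym}. Thus Theorem \ref{thm:strong} implies Theorems \ref{thm:strips} and \ref{thm:slabs}.

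The example below suggests the following general statement.

\begin{conj}\label{conj}
Let $0\le k\le n-2$. If each $S$ is a $k$-slab, then \eqref{eq:dec} holds for $2\le p\le\frac{2(n+k+1)}{n+k-1}$.
\end{conj}

The case $k=0$ is the theorem of Bourgain--Demeter \cite{BD}. We obtain $k=1,2$ in all dimensions, and hence the whole conjecture in $\R^3$ and $\R^4$. We do not prove it for $k\ge3$, where we lack a substitute for Theorem \ref{thm:OAI}. Temur \cite{Te1,Te2} has announced reverse square-function estimates for cones and elliptic quadrics, which contain the case $n=3$ of Theorem \ref{thm:strong}(b). We do not use them. They give \eqref{eq:dec} for $p\le\frac{2n}{n-1}$, which is smaller than every endpoint in Conjecture \ref{conj}.

Here is the idea of the proof. The argument in \cite{Gl}, following Wang--Wu \cite{WW}, applies a planar two-ends Furstenberg estimate, so it needs the tubes of a strip to be coplanar. We instead bound $\int_Y|F|^2$ for a set $Y$, in many short steps of scale. In each step, a tube can matter only if the shorter tubes inside it are spread out. They must not concentrate near a point, near a horizontal line, or at one time. The statement for points is the weighted form of refined decoupling due to Carbery--Iliopoulou--Wang \cite{CIW}; see also \cite{CLPY}. The statement for lines, whose directions may vary, is the main new ingredient. We then descend at random from two long tubes and bound the probability that both descents end in the same unit cube. This leads to a C\'ordoba-type $L^2$ quantity.

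Random paths through layers of wave packets were combined with refined decoupling in \cite{OAI}, and the capacity in Section \ref{sec:slab} is adapted from that paper. Our reduction to nearly parallel lines is the device used by Guth \cite{Gu} for the multilinear Kakeya inequality.

Section \ref{sec:weighted} contains the weighted estimates, and Section \ref{sec:reduction} reduces Theorem \ref{thm:strong} to a bound for a union of tubes. That bound is proved for part (a) in Section \ref{sec:strip} and for part (b) in Section \ref{sec:slab}.

\subsection{Sharp Example for Theorems \ref{thm:strips} and \ref{thm:slabs}}\label{sub:example}
We adapt the bush example of \cite{De,Gl}. Let $1\le k<d$ and $\xi=(\xi',\xi'')\in\R^k\times\R^{d-k}$. Let $\chi\ge0$ be a bump function on $[-1,1]^k$, and let $\{\chi_S\}$ be a smooth partition of unity on $[-\frac12,\frac12]^{d-k}$ at scale $R^{-1/2}$. Take a Schwartz function $\psi$ with $\psi(0)=1$ and $\operatorname{supp}\wh\psi\subset[-1,1]$, and set
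$$F_S(x,t)=\psi(t/R)\int\chi(\xi')\chi_S(\xi'')e^{2\pi i(x\cdot\xi-t|\xi|^2/2)}\,d\xi.$$
Then $|F|\gtrsim1$ on a ball of radius $\sim 1$ about the origin. Put $\sigma=\frac12-\frac1p$. The dispersive estimate in $x'$ and the Hausdorff--Young inequality in $x''$ give
$$\|F_S(\cdot,t)\|_p\lesssim|\psi(t/R)|(1+|t|)^{-k\sigma}R^{-\frac{d-k}2(1-\frac1p)}.$$
There are $\sim R^{(d-k)/2}$ slabs, so
$$\Big(\sum_S\|F_S\|_p^2\Big)^{1/2}\lessapprox R^{-\frac{d-k}2\sigma}\max(1,R^{\frac1p-k\sigma}).$$
This is a negative power of $R$ when $p>\frac{2(n+k+1)}{n+k-1}$.

At $p=\frac{2(n+2)}n$ and for $k\le\frac n2$, the example forces a loss of $R^{\frac{k-1}{2(n+2)}}$ in \eqref{eq:dec}. Theorem \ref{thm:strong}(a) gives the same loss, since a $k$-slab is a union of $O(R^{(k-1)/2})$ strips and $\bN(S)^2$ is subadditive. So for $n\ge4$ the power of $\bN(S)$ at the endpoint is also optimal.

\subsection{Notation}
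Constants in $\lesssim$, $\sim$ and $O(\cdot)$ never depend on the large scale. We write $A\lessapprox B$ if $A\le C_\epsilon R^\epsilon B$ for all $\epsilon>0$. The dilate of a tube $T$ about its center by a factor $\Lambda$ is $\Lambda T$. A set is \emph{horizontal} if $t$ is constant on it. Lattice cubes are half-open. We put
$$a_j=\frac{n+1-j}2,\qquad\text{so that}\qquad a_0=\frac{n+1}2,\quad a_1=\frac n2,\quad a_d=1.$$

\section{Weighted Estimates}\label{sec:weighted}

\subsection{Wave Packet Decomposition and Rescaling}
An \emph{$r$-family} is a finite collection of functions $f_\theta\in L^2(\R^n)$, with centers $c_\theta=O(1)$, which satisfies two conditions. Each ball of radius $r^{-1/2}$ contains $O(1)$ centers, counted with multiplicity, and
$$\operatorname{supp}\wh{f_\theta}\subset\{(\xi,\xi_n):|\xi-c_\theta|\lesssim r^{-1/2},\ |\xi_n+|\xi|^2/2|\lesssim r^{-1}\}.$$
Define $T_\theta$ by \eqref{eq:tube} with $r$ in place of $R$. The map $L_\theta(x,t)=(r^{1/2}x+rtc_\theta,rt)$ sends the unit lattice cubes to a tiling $\T_\theta$ of $\R^n$ by translates of $T_\theta$. For $T\in\T_\theta$ we write $\theta(T)=\theta$ and $c(T)=c_\theta$.

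A $Kr$-family can be \emph{grouped} into an $r$-family $(f_\tau)$, by adding the members whose centers lie in a common lattice cube of side $r^{-1/2}$. The center of that cube is $c_\tau$. When $r=1$ we use a single group, with center $0$. We write $\theta\in\tau$ for membership in a group, and note that then $T_\tau\subset O(1)T_\theta$. Up to a common modulation, $(f_\theta\circ L_\tau)_{\theta\in\tau}$ is a $K$-family with centers $r^{1/2}(c_\theta-c_\tau)$, and $L_\tau$ maps its tubes onto those of the $\T_\theta$. This is parabolic rescaling. It preserves horizontal planes and their directions.

Now let $(f_\theta)$ be a $K$-family with sum $f$. Let $\Lambda=K^\eta$ for an arbitrary small $\eta>0$. We may always assume that $K$ is large. We write $\Err$ for a quantity that is $O(K^{-A})\sum_\theta\|f_\theta\|_2^2$, where $A$ is as large as we wish. Constants may depend on $\eta$ and $A$.

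Expanding $\wh{f_\theta}$ in a Fourier series gives the wave packet decomposition $f_\theta=\sum_{T\in\T_\theta}f_T$; see \cite{Book}. The $f_T$ have Fourier support of the same form as $f_\theta$, and there are numbers $h_T\geq0$ with
\begin{equation}\label{eq:packets}
|f_T|\lesssim h_T|T|^{-1/2}w_T,\qquad h_T^2\lesssim\int|f_\theta|^2w_T.
\end{equation}
Here $w_T\lesssim1$ decays rapidly away from $T$. We use refined decoupling in the following form.

\begin{theorem}[{Guth--Iosevich--Ou--Wang \cite[Theorem 4.2]{GIOW}}]\label{thm:refined}
Let $n\ge2$ and $q=\frac{2(n+1)}{n-1}$. Let $\cW$ be a set of tubes. Let $Z$ be a subset of a cube of side $K$, each point of which lies in at most $m$ of the tubes $\Lambda T$, $T\in\cW$. Then
$$\Big\|\sum_{T\in\cW}f_T\Big\|_{L^q(Z)}^2\lesssim\Lambda m^{1-\frac2q}\Big(\sum_{T\in\cW}\|f_T\|_q^q\Big)^{2/q}+\Err.$$
\end{theorem}

\subsection{Points, Needles and Slices}
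A \emph{weight} is a function $0\le g\le K^{O(1)}$ supported in a ball of radius $K^{O(1)}$. Define
$$\cA_\theta^\Lambda g(z)=\frac1{|T_\theta|}\int_{z+\Lambda T_\theta}g.$$
A \emph{needle} is the $n$-neighborhood of a horizontal segment of length $nK^{1/2}$. A \emph{slice} is the product of a lattice cube of side $K^{1/2}$ in $\R^d$ and a unit lattice interval.

\begin{prop}\label{prop:weighted}
The inequality
\begin{equation}\label{eq:weighted}
\int|f|^2g^{1/a_j}\lesssim\Lambda\sum_\theta\int|f_\theta|^2(\cA^\Lambda_\theta g)^{1/a_j}+\Err
\end{equation}
holds for a weight $g$ in each of the following cases:
\begin{enumerate}
\item $j=0$ and $g$ is arbitrary (here $n=2$ is also allowed);
\item $j=1$ and $g$ is a sum of indicator functions of needles, with any directions;
\item $j=d$ and $g$ is the indicator function of a union of slices.
\end{enumerate}
\end{prop}

Since $\eta$ is arbitrary, it suffices to prove this with $\Lambda^{O(1)}$ in place of $\Lambda$.

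\begin{proof}[Proof of (1)]
We follow \cite{CIW}. Decompose $g$ dyadically by size, and note that $z+\Lambda T_\theta$ meets only $\Lambda^{O(1)}$ lattice cubes of side $K$. We may therefore assume that $g=1_Z$, where $Z$ lies in one such cube.

Tubes with $\Lambda T\cap Z=\emptyset$ or with negligible $h_T$ contribute $\Err$. Divide the others into $O(\log^2K)$ classes $\cW$, on each of which $h_T\sim h$ and $|Z\cap\Lambda T|/|T|+K^{-A}\sim\delta$. For dyadic $m$, let $Z_m$ be the set of points of $Z$ that lie in $\sim m$ tubes $\Lambda T$, $T\in\cW$. Then $m|Z_m|\lesssim\delta|T|\#\cW$. Since $1-\frac2q=\frac1{a_0}$, H\"older's inequality and Theorem \ref{thm:refined} give, up to $\Err$,
$$\int_{Z_m}\Big|\sum_{\cW}f_T\Big|^2\lesssim\Lambda(m|Z_m|)^{1/a_0}(\#\cW)^{1-1/a_0}h^2|T|^{-1/a_0}\lesssim\Lambda\delta^{1/a_0}\sum_{\cW}h_T^2.$$
Sum over $m$ and $\cW$. To finish, use $h_T^2\lesssim\int_{\Lambda T}|f_\theta|^2+\Err$ and the inclusion $\Lambda T\subset z+2\Lambda T_\theta$ for $z\in\Lambda T$.
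\end{proof}

\begin{proof}[Proof of (3)]
Let $\Sigma$ be a slice, and let $\Sigma^+$ be its dilate by $\Lambda$ in the $x$ variables. Local orthogonality at fixed $t$ gives $\int_\Sigma|f|^2\lesssim\sum_\theta\int_{\Sigma^+}|f_\theta|^2+\Err$. The locally constant property gives $|f_\theta|^2\lesssim\cA_\theta^\Lambda|f_\theta|^2+\Err$. Hence, up to $\Err$,
$$\int_{\Sigma^+}|f_\theta|^2\lesssim\Lambda^d\int_\Sigma\cA_\theta^{3\Lambda}|f_\theta|^2=\Lambda^d\int|f_\theta|^2\cA^{3\Lambda}_\theta1_\Sigma.$$
Now sum over the slices.
\end{proof}

\begin{proof}[Proof of (2)]
Write $a=a_1$. Let $H=K^{1/m}$ and $\Gamma=K^{\eta'}$, where $m$ is a large integer and $\eta'$ is small. Divide the needles by direction into $O(H^d)$ classes of diameter at most $H^{-1/2}$. The function $u\mapsto u^{1/a}$ is subadditive, so at a cost of $O(H^d)$ we may consider one class. After a rotation in $x$, all its directions are within $H^{-1/2}$ of $e_1$.

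\textbf{One step}. Let $(u_\theta)$ be an $H$-family and $G$ a continuous weight. Put $G^{[\rho]}(z)=\sup_{|s|\le\rho}G(z+se_1)$. We claim that
\begin{equation}\label{eq:cyl}
\int\Big|\sum_\theta u_\theta\Big|^2G^{1/a}\lesssim\Gamma\sum_\theta\int|u_\theta|^2\big(\cA_\theta^{O(\Gamma)}G^{[2\Gamma H^{1/2}]}\big)^{1/a}+\Err.
\end{equation}
Partition $\R$ into intervals $I$ of length $H^{-1/2}$ with centers $c_I$. Let $u_I$ be the sum of the $u_\theta$ for which the first coordinate of $c_\theta$ lies in $I$. By local orthogonality in $x_1$ on intervals of length $H^{1/2}$, the left side of \eqref{eq:cyl} is
$$\lesssim\sum_I\int|u_I|^2\big(G^{[\Gamma H^{1/2}]}\big)^{1/a}+\Err.$$
Write $\xi=(\xi_1,\bar\xi)$. On the Fourier support of each term of $u_I$,
$$\xi_n+c_I\xi_1=-|\bar\xi|^2/2+c_I^2/2+O(H^{-1}).$$
So the restrictions of these terms to a hyperplane $\{x_1=y+tc_I\}$ form an $H$-family in $\R^{n-1}$, up to a common modulation. Apply (1) in dimension $n-1$, where the exponent is $n/2=a$, and integrate in $y$. This produces averages of $G^{[\Gamma H^{1/2}]}$ over tubes inside the hyperplanes. For $|s|\le H^{1/2}$ we have $G^{[\Gamma H^{1/2}]}(z)\le G^{[2\Gamma H^{1/2}]}(z+se_1)$. Averaging in $s$ proves \eqref{eq:cyl}.

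\textbf{Iteration}. Group $(f_\theta)$ successively into $H^i$-families, for $i=m-1,\dots,0$. We show by induction on $i$ that
\begin{equation}\label{eq:iterate}
\int|f|^2g^{1/a}\lesssim\Gamma^{O(i)}\sum_{\tau\text{ at scale }H^i}\int|f_\tau|^2\big(\cA_\tau^{O(\Gamma)}g\big)^{1/a}+\Err.
\end{equation}
For $i=0$ this holds because $1_\nu\lesssim\cA_\tau^{\Gamma}1_\nu$ for every needle $\nu$. For the inductive step, put $r=H^i$ and $\rho=2\Gamma(Hr)^{1/2}$, and apply the parabolic rescaling of \eqref{eq:cyl} to each $\tau$. The operators $\cA$ are linear and $G\mapsto G^{[\rho]}$ is subadditive. It is therefore enough to check, for one needle $\nu$ and $\theta\in\tau$, that
\begin{equation}\label{eq:oneneedle}
\cA_\theta^{O(\Gamma)}\Big(\big(\cA_\tau^{O(\Gamma)}1_\nu\big)^{[\rho]}\Big)\lesssim\Gamma^{O(1)}\cA_\theta^{O(\Gamma)}1_\nu.
\end{equation}

Let $e$ be the direction of $\nu$, and let $\nu^+$ be $\nu$ prolonged by $\rho$ at both ends. If $|s|\le\rho$, then $\nu-se\subset\nu^+$, while $s(e_1-e)$ is horizontal and has length at most $2\Gamma r^{1/2}$. Hence
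$$\big(\cA_\tau^{O(\Gamma)}1_\nu\big)^{[\rho]}\le\cA_\tau^{O(\Gamma)}1_{\nu^+}.$$
Since $Hr\le K$, we can cover $\nu^+$ by $O(\Gamma)$ translates of $\nu$ by vectors in $O(\Gamma)T_\theta$. Together with $T_\tau\subset O(1)T_\theta$, this gives \eqref{eq:oneneedle}.

Take $i=m$ in \eqref{eq:iterate}. The total loss is $H^d\Gamma^{O(m)}$. This is at most $\Lambda$ if we first choose $m$ large and then $\eta'$ small.
\end{proof}

\section{Reduction to Incidence Estimates}\label{sec:reduction}

\subsection{Pigeonholing at One Scale}
Let $K$ be a power of $4$. Let $Y$ be a union of unit lattice cubes in a ball of radius $K^{O(1)}$. A tube $T$ of a $K$-family is \emph{$b$-spread} if there is a random cube of $Y$, always contained in $\Lambda T$, which meets any given horizontal $j$-plane with probability at most $\Lambda b^{-a_j}$, for $j=0,1,d$. Let $b(T)$ be the largest dyadic $b\in[1,K]$ for which $T$ is $b$-spread, and put $b(T)=0$ if there is none.

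\begin{lemma}\label{lem:onestep}
We have
$$\int_Y|f|^2\lesssim\Lambda\sum_T\frac{b(T)}K\int_T|f_{\theta(T)}|^2+\Err.$$
\end{lemma}

\begin{proof}
In each slice, choose a horizontal line that meets the largest number of cubes of $Y$ in that slice. Remove those cubes, and repeat until none remain. The numbers removed do not increase. Give a cube the dyadic label $m$ if the number removed at its stage lies in $[m,2m)$. Give it a second dyadic label $P$ if the number of cubes with label $m$ in its slice lies in $[P,2P)$.

There are $O(\log^2K)$ pairs of labels, so it suffices to treat the set $Y'$ with one pair. In each slice that meets $Y'$, there are $\sim P$ cubes of $Y'$, and no horizontal line meets $2m$ of them. These cubes are covered by at most $2P/m$ needles.

Let $g_0=1_{Y'}$. Let $g_1$ be the sum of the indicator functions of these needles, and let $g_d$ be the indicator function of the union of these slices. Put
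$$P_0=P,\qquad P_1=P/m,\qquad P_d=1.$$
Then $g_j\ge1_{Y'}$, and each slice contributes $O(P_jK^{j/2})$ to $\int g_j$.

Let $\Gamma$ be a sufficiently small power of $\Lambda$. Let $s(T)$ be the number of slices that meet both $Y'$ and $\Gamma^2T$. Since $|T|=K^{a_j+j/2}$,
\begin{equation}\label{eq:three}
(\cA^\Gamma_{\theta(T)}g_j)^{1/a_j}\lesssim K^{-1}(s(T)P_j)^{1/a_j}\quad\text{on }\Gamma T.
\end{equation}
Put $b'(T)=\min_j(s(T)P_j)^{1/a_j}$. Split the wave packets into three sets according to an index $j$ that attains this minimum. Each set gives a $K$-family. By \eqref{eq:packets} and Cauchy--Schwarz, the squared modulus of each member is $\lesssim\sum h_T^2|T|^{-1}w_T$, summed over its tubes. Apply the corresponding case of Proposition \ref{prop:weighted} to each family, with $\Gamma$ in place of $\Lambda$. By \eqref{eq:three},
$$\int_{Y'}|f|^2\lesssim\Gamma\sum_T\frac{b'(T)}Kh_T^2+\Err\lesssim\Gamma\sum_T\frac{b'(T)}K\int_{\Gamma T}|f_{\theta(T)}|^2+\Err.$$

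It remains to show that $b'(T)\lesssim\Gamma^{O(1)}b(\tilde T)$ whenever $\tilde T\in\T_{\theta(T)}$ meets $\Gamma T$. We may assume $s(T)\ge1$. Choose a cube uniformly among the cubes of $Y'$ in the $s(T)$ slices. It lies in $\Lambda\tilde T$. A horizontal plane meets $O(\Gamma^{2d})$ of these slices. So a horizontal $j$-plane meets the random cube with probability
$$\lesssim\Gamma^{2d}(s(T)P_j)^{-1}\le\Gamma^{2d}b'(T)^{-a_j}.$$
Thus $\tilde T$ is $b$-spread for every $b\le\max(1,b'(T))$. Since $b'(T)\le s(T)\lesssim\Gamma^{O(1)}K$, the claim follows.
\end{proof}

\subsection{Towers of Tubes}
Fix a large integer $N$. An $R$-family is also an $R'$-family when $R'\sim R$, and this change affects $\bN(S)$ by a bounded factor. So we may assume that $R=K^N$, with $K$ a power of $4$. Put $r_i=K^i$.

The parameter $\eta$ will be chosen last. From now on, $A\preceq B$ means that $A\lesssim\Lambda^{C}B$, where $C$ may depend on $n$ and $N$ but not on $\eta$.

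Let $(f_\theta)$ be an $R$-family with sum $f$, and group it successively into $r_i$-families. Let $Y$ be a union of unit lattice cubes in a cube of side $R$. A \emph{tower over $Y$} consists of numbers $b_1,\dots,b_N\in[1,K]$ and sets $\T_i$ of tubes of the $r_i$-families, where $\T_0$ is the set of cubes of $Y$. Each $T\in\T_i$ with $i\ge1$ must have a random \emph{child} $T'\in\T_{i-1}$ such that $\theta(T)\in\theta(T')$, $T'\subset\Lambda T$, and
\begin{equation}\label{eq:spread}
\Pr(T'\cap\Pi\ne\emptyset)\le\Lambda b_i^{-a_j}\quad\text{for each horizontal $j$-plane $\Pi$},\quad j=0,1,d.
\end{equation}
The \emph{density} of the tower is $\lambda=\prod_{i=1}^N(b_i/K)\le1$.

Choosing children repeatedly gives a random \emph{descent} $T_l,T_{l-1},\dots,T_0$ from any $T_l\in\T_l$. The directions $c(T_i)$ are determined by $T_l$. If $T^*=C\Lambda T$ with $C$ large enough, then
\begin{equation}\label{eq:nested}
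T_i\subset T_l^*,\qquad|c(T_i)-c(T_l)|\lesssim r_i^{-1/2}\qquad(i\le l).
\end{equation}

\begin{prop}\label{prop:tower}
There is a tower over $Y$ such that
$$\int_Y|f|^2\preceq\lambda\sum_{T\in\T_N}\int_T|f_{\theta(T)}|^2+\Err.$$
\end{prop}

\begin{proof}
Suppose that $\T_{i-1}$ has been chosen. For each $\tau$ at scale $r_{i-1}$, rescale by $L_\tau$ and apply Lemma \ref{lem:onestep} to the union of the tubes in $\T_{i-1}\cap\T_\tau$. Sum over $\tau$ and pigeonhole a nonzero value $b_i$ of $b(T)$. With $\T_i=\{T:b(T)=b_i\}$, we have \eqref{eq:spread} and
$$\sum_{T\in\T_{i-1}}\int_T|f_{\theta(T)}|^2\preceq\frac{b_i}K\sum_{T\in\T_i}\int_T|f_{\theta(T)}|^2+\Err.$$
Combine these $N$ inequalities.
\end{proof}

We use this for the $R$-family $(F_{S,\theta})$, indexed by the pairs $(S,\theta)$. Let $X_S$ be the union of the tubes of $\T_N$ whose index comes from $S$.

\begin{corollary}\label{cor:reduction}
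Let $\gamma>1$ and $C_S\ge1$. Suppose that $|X_S|\le C_S\lambda^{-\gamma}|Y|$ for each $S$, each $Y$ and each tower over $Y$. If $0\le1-\frac2p\le\frac1\gamma$, then
$$\|F\|_p^2\preceq\sum_SC_S^{1-\frac2p}\|\bS_SF\|_p^2.$$
\end{corollary}

\begin{proof}
Tile $\R^n$ by lattice cubes $B$ of side $R$. Let $\phi_B$ be Schwartz functions adapted to them, with $|\phi_B|\gtrsim1$ on $B$ and Fourier support in $B(0,R^{-1})$. Put $D_B=\sum_SC_S^{1-2/p}\|\phi_B\bS_SF\|_p^2$. For $Y\subset B$, apply Proposition \ref{prop:tower} to the family $(\phi_B^2F_{S,\theta})$. By H\"older's inequality, $\Err\lesssim D_B$ and
$$\int_Y|F|^2\preceq\lambda\sum_S|X_S|^{1-\frac2p}\|\phi_B\bS_SF\|_p^2+\Err\lesssim|Y|^{1-\frac2p}D_B.$$
So the $m$-th largest of the numbers $\int_Q|F|^2$, over unit cubes $Q\subset B$, is $\preceq m^{-2/p}D_B$. Since $F$ has bounded Fourier support,
$$\|F\|_p^p\lesssim\sum_Q\Big(\int_Q|F|^2\Big)^{p/2}\preceq\sum_BD_B^{p/2}.$$
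Minkowski's inequality completes the proof.
\end{proof}

\section{Strip Incidence Geometry}\label{sec:strip}

\begin{theorem}\label{thm:stripinc}
For every ensemble $S$ and every tower over $Y$,
$$|X_S|\preceq K^n\bN(S)^2\lambda^{-\frac{n+2}2}|Y|.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:strong}(a)]
Use Corollary \ref{cor:reduction} with $\gamma=\frac{n+2}2$. The condition $1-\frac2p\le\frac1\gamma$ says that $p\le\frac{2(n+2)}n$. Since $K^n=R^{n/N}$, the remaining loss is $O(R^\epsilon)$ if we choose $N$ large and then $\eta$ small.
\end{proof}

Theorem \ref{thm:stripinc} comes from an estimate for one pair of tubes.

\begin{lemma}\label{lem:collision}
Independent descents $(T_i)$ and $(T_i')$ from two tubes $T,T'\in\T_N$ satisfy
$$\Pr(T_0=T_0')\preceq K^n\lambda^{-\frac{n+2}2}\frac{|2T^*\cap2T'^*|}{|T|^2}.$$
\end{lemma}

\begin{proof}
Let $\alpha=|c(T)-c(T')|+R^{-1/2}$. By \eqref{eq:nested} we may assume that $T^*$ meets $T'^*$, and then $|2T^*\cap2T'^*|\gtrsim R^{n/2}/\alpha$. As $|T|^2=R^{n+1}$ and $\lambda R=\prod b_i$, it suffices to show that
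\begin{equation}\label{eq:collision}
\Pr(T_0=T_0')\preceq K^n\alpha^{-1}\prod_{i=1}^Nb_i^{-\frac{n+2}2}.
\end{equation}
If $T_0=T_0'$, then for each $i$ the four tubes $T_i^*$, $T_i'^*$, $T_{i-1}^*$, $T_{i-1}'^*$ have a common point. Let $p_i$ be the largest conditional probability of this last event, given the descents down to level $i$. Then $\Pr(T_0=T_0')\le\prod p_i$. We estimate $p_i$ in three cases, writing $r=r_{i-1}$.

\textbf{Large angle}: $\alpha\ge K^{1/2}r^{-1/2}$. By \eqref{eq:nested}, the directions of $T_i$ and $T_i'$ differ by $\sim\alpha$. So $T_i^*\cap T_i'^*$ lies in a time interval of length $\preceq(Kr)^{1/2}/\alpha\le r$. This forces $T'_{i-1}$ to meet one of $\preceq1$ fixed horizontal hyperplanes. By \eqref{eq:spread}, that has probability $\preceq b_i^{-1}$.

Now fix $T_{i-1}'$, and let $x=\ell'(t)$ be its axis. There are $\preceq1$ possibilities for the central time $t_0$ of $T_{i-1}$. If the enlarged tubes meet at time $t$, then the $x$ coordinate of the center of $T_{i-1}$ is within $\preceq r^{1/2}$ of
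$$\ell'(t)+(t_0-t)c(T_{i-1})=\ell'(t_0)+(t_0-t)\big(c(T_{i-1})-c(T'_{i-1})\big).$$
For each $t_0$ these points lie on a fixed line, because the directions are not random. The cross-section of $T_{i-1}$ is a cube of side $r^{1/2}$. Hence $T_{i-1}$ meets one of $\preceq1$ fixed horizontal lines, which has probability $\preceq b_i^{-n/2}$. We conclude that
$$p_i\preceq b_i^{-\frac{n+2}2}.$$

\textbf{Small angle}: $\alpha\le r^{-1/2}$. The directions of $T_{i-1}$ and $T'_{i-1}$ now differ by $O(r^{-1/2})$. Given $T'_{i-1}$, there are $\preceq1$ possibilities for $T_{i-1}$. By \eqref{eq:spread} with $j=0$,
$$p_i\preceq b_i^{-\frac{n+1}2}\le K^{1/2}b_i^{-\frac{n+2}2}.$$
These indices satisfy $K^{i-1}\le\alpha^{-2}$. So the product of their factors $K^{1/2}$ is $\lesssim K^{1/2}\alpha^{-1}$.

\textbf{Intermediate angle}. At most one index remains. For it we use $p_i\le1\le K^{\frac{n+2}2}b_i^{-\frac{n+2}2}$.

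Multiplying these bounds gives \eqref{eq:collision}, since $\frac{n+3}2\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stripinc}]
Assume that $X_S\ne\emptyset$. Partition it into sets $X_T\subset T$, one for each of its tubes. Put $\mu(T)=|X_T|/|X_S|$ and $G=\sum_T\mu(T)|T|^{-1}1_{2T^*}$.

Let $\mathcal N'$ be the maximal operator obtained from $\mathcal N_S$ by dilating all the tubes by $4C\Lambda$. By scaling, its $L^2$ norm is $\bN(S)$. For $h\ge0$,
$$\int Gh\preceq\frac1{|X_S|}\int_{X_S}\mathcal N'h\le\frac{\bN(S)}{|X_S|^{1/2}}\|h\|_2.$$
Thus $\|G\|_2^2\preceq\bN(S)^2/|X_S|$.

Choose two tubes independently with law $\mu$, and descend independently from them. The cubes $T_0$ and $T_0'$ have the same law on a set with $|Y|$ elements. Cauchy--Schwarz and Lemma \ref{lem:collision} give
$$\frac1{|Y|}\le\Pr(T_0=T_0')\preceq K^n\lambda^{-\frac{n+2}2}\|G\|_2^2,$$
and the theorem follows.
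\end{proof}

The last ingredient of Theorem \ref{thm:strips} is a maximal estimate that goes back to C\'ordoba \cite{Co}. We include a proof.

\begin{lemma}\label{lem:nikodym}
If $S$ is a curved strip, then $\bN(S)\lessapprox1$.
\end{lemma}

\begin{proof}
First let $\gamma_S$ be a polynomial of degree at most $D$. Take nonnegative Schwartz functions $\varphi$ on $\R^d$ and $\phi$ on $\R$ that are at least $1$ on large balls, and set
$$A_uh(x,t)=\iint h(x-R^{1/2}y-Rs\gamma_S(u),t-Rs)\varphi(y)\phi(s)\,dy\,ds.$$
Let $2^J\sim R^{1/2}$. For $h\ge0$ we have $\mathcal N_Sh\lesssim\max_uA_uh$, where $u\in2^{-J}\Z\cap[0,1)$. Expanding $u$ in binary gives
$$\mathcal N_Sh\lesssim A_0h+\sum_{j=1}^J\Big(\sum_{0\le l<2^j}|A_{(l+1)2^{-j}}h-A_{l2^{-j}}h|^2\Big)^{1/2}.$$
The multiplier of $A_u$ is $\wh\varphi(R^{1/2}\xi)\wh\phi(R(\xi_n+\xi\cdot\gamma_S(u)))$. Its total variation in $u$ is $O(D)$, because $\xi\cdot\gamma_S(u)$ has at most $D$ intervals of monotonicity. By Plancherel's theorem, each of the $J+1$ terms has $L^2$ norm $\lesssim_D\|h\|_2$. So $\bN(S)\lesssim_D\log R$.

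A general curve splits into $O(R^{1/(2D)})$ arcs, each within $O(R^{-1/2})$ of a Taylor polynomial of degree at most $D$. Hence $\bN(S)\lesssim_DR^{1/(4D)}\log R$ for every $D$.
\end{proof}

\section{Slab Incidence Geometry}\label{sec:slab}

Fix $0<\kappa<\frac1{10}$. In this section the constants in $O(\kappa)$ depend only on $n$.

\begin{theorem}\label{thm:slabinc}
There is $N=N(\kappa)$ such that, for all sufficiently small $\eta$, every $2$-slab $S$ and every tower over $Y$ satisfy
$$|X_S|\preceq R^{O(\kappa)}\lambda^{-\frac{n+3}2}|Y|.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:strong}(b)]
Use Corollary \ref{cor:reduction} with $\gamma=\frac{n+3}2$. Choose $\kappa$ small and then $\eta$ small.
\end{proof}

\subsection{The Propagation Theorem}
For a centered ellipse $E\subset\R^2$ with semiaxes $l_1\ge l_2$, let $W(E)=l_1l_2(l_1/l_2)^\kappa$. Let $M$ be a power of $2$. A random time in $M^{-1}\Z\cap[0,1)$ is \emph{$(s,\epsilon)$-regular} if, whenever $1\le2^j\le M$, it takes values in at most $M^\epsilon2^{sj}$ dyadic intervals of length $2^{-j}$, each with probability at most $M^\epsilon2^{-sj}$.

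The following is \cite[Theorem 2.2]{OAI}, in the finite form explained in \cite[Section 2.1]{Te3}.

\begin{theorem}[OpenAI]\label{thm:OAI}
For each $s\in(0,1]$ there is $\epsilon_0>0$ such that the following holds for each $D\ge1$ and all $M\ge M_0(\kappa,s,D)$. Suppose that a random label determines $x,v\in[0,1]^2$, and that a random time $t$ is $(s,\epsilon_0)$-regular conditionally on the label. Suppose that
$$\Pr(v\in v_0+E,\ x\in x_0+E)\le AW(E)$$
for all $v_0,x_0$ and all $E$ with semiaxes in $[M^{-D},1]$. Then the joint law of the label and the time dominates a measure $\nu$ of mass at least $M^{-\kappa}$ such that
$$\nu(t=t_0,\ v\in v_0+E,\ x+t_0v\in x_0+M^{-1}E)\le M^{-1-2s+11\kappa}AW(E)$$
for all $t_0,v_0,x_0$ and all $E$ with semiaxes in $[M^{1-D},1]$.
\end{theorem}

An $(s,\epsilon)$-regular time is also $(s',\epsilon+|s-s'|)$-regular. By compactness, a single $\epsilon_0=\epsilon_0(\kappa)$ and a single $M_0(\kappa,D)$ work for all $s\in[\kappa/4,1]$, provided that we replace $11\kappa$ by $13\kappa$. We fix this $\epsilon_0$.

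\subsection{Planks and Capacities}
After a shear and a rotation of the whole tower, we may assume that the plane of $S$ is $\R^2\times\{0\}$. These maps preserve \eqref{eq:spread} and \eqref{eq:nested}.

A \emph{segment} of length $r$ is a pair $(J,\ell)$. Here $J=[t_J,t_J+r)$ with $t_J\in r\Z$, and $\ell(t)=(x+tv,y)$ with $x,v\in\R^2$ and $y\in\R^{d-2}$. A \emph{plank} $U$ of length $r$ and thickness $\rho\le r$ is the set of segments with a given $J$ that satisfy
$$v\in v_0+r^{-1}E,\qquad x+t_Jv\in x_0+E,\qquad y\in Q.$$
Here $E$ has semiaxes in $[\rho,r]$, and $Q$ is a lattice cube of side $\rho$. The size of $U$ is $\|U\|=r\rho^{d-2}W(E)$. If we dilate $E$ and $Q$ by a factor $\preceq1$ and let $J$ move a distance $\preceq r$, the resulting set is covered by $\preceq1$ planks of size $\|U\|$. We use this covering without further comment.

For a finite labeled family $\cL$ of segments of length $r$, let $\capa_\rho(\cL)$ be the largest mass of a measure $\mu$ on $\cL$ such that $\mu(U)\le\|U\|$ for all planks of length $r$ and thickness $\rho$. We call such measures \emph{admissible}. The capacity is subadditive in $\cL$.

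\begin{lemma}\label{lem:classical}
Let $\cL$ and $\cL'$ be families of segments of lengths $Mr$ and $r$, and let $\rho\le r$. Suppose that each $(J,\ell)\in\cL$ has a random subsegment $(J',\ell)\in\cL'$ with $J'\subset J$. Then $\capa_\rho(\cL)\lesssim M^3\capa_\rho(\cL')$.

Suppose also that $(t_{J'}-t_J)/(Mr)$ is $(s,\epsilon_0)$-regular for each $(J,\ell)$, where $s\in[\kappa/4,1]$. Define $D$ by $M^{-D}=\rho/(Mr)$. If $M\ge M_0(\kappa,D)$, then
$$\capa_\rho(\cL)\lesssim M^{2-2s+14\kappa}\capa_\rho(\cL').$$
\end{lemma}

\begin{proof}
Let $\mu$ be admissible on $\cL$, and let $U'$ be a plank of length $r$ with ellipse $E$. The segments that have a subsegment in $U'$ lie in $O(1)$ planks with ellipse $ME$, which have size $M^3\|U'\|$. Pushing $\mu$ forward to $\cL'$ proves the first claim.

For the second, split $\mu$ according to $J$, the $\rho$-cube containing $y$, and the unit squares containing $v$ and $(x+t_Jv)/(Mr)$. For each piece, normalize the mass, divide space and time by $Mr$, and translate the positions and velocities to $[0,1]^2$. Then Theorem \ref{thm:OAI} applies. Before the normalization of mass, its hypothesis holds with $A=(Mr)^3\rho^{d-2}$.

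Undo the normalizations, add the resulting measures, and push forward to $\cL'$. We obtain a measure of mass at least $M^{-\kappa}\mu(\cL)$. Only $O(1)$ pieces contribute to $U'$, so its mass is
$$\lesssim M^{-1-2s+13\kappa}(Mr)^3\rho^{d-2}W(r^{-1}E)=M^{2-2s+13\kappa}\|U'\|.$$
The second claim follows.
\end{proof}

Let $\T_i^S$ consist of the tubes in $\T_i$ whose group contains an index from $S$. Their directions are within $O(r_i^{-1/2})$ of $\R^2\times\{0\}$. We identify such a tube $T$ with a segment of length $r_i$. Its interval is the time interval of $T$. Its line $\ell_T$ passes through the center of $T$, and its velocity is the projection of $c(T)$ to $\R^2$. Set
$$V_i=\capa_{r_i^{1/2}}(\T_i^S).$$

\begin{lemma}\label{lem:easy}
We have $|X_S|\lesssim V_N$ and $V_0\le|Y|$. If $i<l$, then $V_l\preceq(r_l/r_i)^{\frac{n+3}2}V_i$.
\end{lemma}

\begin{proof}
The tubes of $\T_N^S$ in a plank $U$ cover a set of volume $\lesssim\|U\|$. So if $X_S$ is partitioned into sets $X_T\subset T$, then a constant multiple of $\mu(T)=|X_T|$ is admissible. This proves the first bound. The second holds because each member of $\T_0^S$ lies in a plank of size $1$.

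For the third, put $L=r_l/r_i$ and push an admissible measure forward along the descent. Suppose that $T_i$ lies in a given plank $U$ with ellipse $E$. By \eqref{eq:nested}, $T_l$ lies in one of $\preceq1$ planks with ellipse $LE$. These have size $L^{3+(d-2)/2}\|U\|=L^{(n+3)/2}\|U\|$.
\end{proof}

\subsection{Choice of Scales}
A block of numbers $s_1,\dots,s_B\in[0,1]$ with average $s$ is \emph{$m$-flat} if $|s_1+\dots+s_u-su|\le2B/m$ for all $u\le B$. Write $m^*=m^{m^3+1}$.

\begin{lemma}\label{lem:flat}
Let $m\ge2$ be an integer, and let $B$ be a multiple of $m^*$. Any $s_1,\dots,s_B\in[0,1]$ can be divided into at least $m$ consecutive blocks of equal length, so that at most a fraction $1/m$ of the blocks are not $m$-flat. Their length is a multiple of $mB/m^*$.
\end{lemma}

\begin{proof}
The averages over the partitions into $m^j$ equal blocks form a martingale bounded by $1$. Its differences $\Delta_j$ are orthogonal, so $\Delta_{j+1}^2$ has mean at most $m^{-3}$ for some $1\le j\le m^3$. By Chebyshev's inequality and Cauchy--Schwarz, $|\Delta_{j+1}|$ has mean at most $1/m$ on all but a fraction $1/m$ of the blocks of generation $j$. Let $B'$ be the length of such a block. Its partial sums deviate from the linear function by at most $B'/m$ at the ends of its $m$ subblocks, and by at most $B'/m$ more in between.
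\end{proof}

Choose integers $m_1\ge\max(1/\kappa,3/\epsilon_0)$ and $m_2\ge8m_1^*/\kappa$, and set $N=m_1^*m_2^*$.

\begin{prop}\label{prop:window}
Let $i<l\le\min(2i,N)$, where $l-i$ is a multiple of $m_1^*$. Suppose that $(\log_Kb_h)_{i<h\le l}$ is $m_2$-flat, with average at least $\kappa$. Put $L=r_l/r_i$ and $b=\prod_{i<h\le l}b_h$. Then
$$V_l\preceq L^{O(\kappa)}(L/b)^{\frac{n+3}2}V_i.$$
\end{prop}

\begin{proof}
Put $r=r_i$ and $\rho=r_l^{1/2}$, so that $\rho\le r$.

\textbf{Step 1: uniform sets of times}. Fix $T\in\T_l^S$ and descend from it. By \eqref{eq:nested}, prescribing $T_i$ leaves $\preceq1$ possibilities for each intermediate tube. So \eqref{eq:spread} gives
\begin{equation}\label{eq:atom}
\Pr(T_i=\tilde T)\preceq b^{-a_0}\quad\text{for every }\tilde T.
\end{equation}

We choose a set $\J(T)$ of possible time intervals of $T_i$. First keep intervals of comparable probabilities, inside one lattice interval of length $r_l$, with total probability $\succeq1$. Then pigeonhole from short intervals to long ones, keeping a fraction $\succeq1$ of them, to make the branching constant. This means that each lattice interval of length $r_h$ which meets $\J(T)$ contains exactly $\beta_h$ lattice intervals of length $r_{h-1}$ which meet $\J(T)$. Here the $\beta_h\in[1,K]$ are dyadic. With $\beta=\prod_{i<h\le l}\beta_h$, each of the $\beta$ intervals in $\J(T)$ has probability $\succeq\beta^{-1}$.

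We claim that
\begin{equation}\label{eq:branch}
\beta_h\succeq b_h\qquad(i<h\le l).
\end{equation}
Indeed, condition on $T_h$. The time interval of $T_h^*$ meets $\preceq\beta_h$ of the intervals of length $r_{h-1}$ that meet $\J(T)$. For $T_i$ to have its time interval in $\J(T)$, the time interval of $T_{h-1}^*$ must meet one of them. By \eqref{eq:spread} with $j=d$, this has probability $\preceq\beta_h/b_h$. Since $\J(T)$ has probability $\succeq1$, we get \eqref{eq:branch}.

By subadditivity we may restrict to tubes $T$ with the same numbers $\beta_h$, keeping capacity $\succeq V_l$. For these tubes, let $\cL_h$ be the family of segments $(J,\ell_T)$, labeled by $(J,T)$, where $J$ has length $r_h$ and meets $\J(T)$. The segment of $T$ in $\cL_l$ is obtained by moving its time interval a distance $\preceq r_l$. Hence
\begin{equation}\label{eq:step1}
V_l\preceq\capa_\rho(\cL_l).
\end{equation}

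\textbf{Step 2: shortening the segments}. Apply Lemma \ref{lem:flat} with $m=m_1$ to the numbers $\log_K\beta_h$. The blocks have a length $B\ge\max(m_1,(l-i)/m_1^*)$. Put $M=K^B$.

By the flatness hypothesis, the average of $\log_Kb_h$ on each block is at least $\kappa-4m_1^*/m_2\ge\kappa/2$. By \eqref{eq:branch}, the average $s$ of $\log_K\beta_h$ on the block is then at least $\kappa/4$, once $\eta$ is small and $K$ is large.

On an $m_1$-flat block $(h,h+B]$, choose the subsegments in $\cL_h$ of each member of $\cL_{h+B}$ uniformly. The resulting time satisfies the regularity bounds with error $M^{2/m_1}$ at the scales that are powers of $K$. The other dyadic scales cost a further factor $K\le M^{1/m_1}$. So the time is $(s,\epsilon_0)$-regular, and the second part of Lemma \ref{lem:classical} applies. Only finitely many values of $D$ occur, as $\rho$ and all the lengths are powers of $K^{1/2}$ between $1$ and $K^N$.

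On the other blocks use the first part of that lemma, at a total cost $\lesssim L^{3/m_1}$. Multiplying gives
\begin{equation}\label{eq:step2}
\capa_\rho(\cL_l)\lesssim L^{O(\kappa)}(L/\beta)^2\capa_\rho(\cL_i).
\end{equation}

\textbf{Step 3: thinning the segments}. Let $\nu$ be admissible on $\cL_i$ for thickness $\rho$. Distribute the mass of $(J,\ell_T)$ over $\T_i^S$ according to the law of $T_i$, conditioned on its time interval being $J$. Call the resulting measure $\nu'$. By \eqref{eq:atom}, each tube receives a fraction $\preceq\beta b^{-a_0}$ of the mass of a given segment.

Let $U$ be a plank of length $r$ and thickness $r^{1/2}$, whose ellipse $E$ has semiaxes $l_1,l_2$. Let $\tilde E$ have the same axes, with semiaxes $\max(l_1,\rho)$ and $\max(l_2,\rho)$. By \eqref{eq:nested}, the segments that send mass to $U$ lie in $\preceq1$ planks with thickness $\rho$ and ellipse $\tilde E$. Their total mass is $\preceq r\rho^{d-2}W(\tilde E)$.

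The tubes that receive mass from one segment are parallel and disjoint, and lie within $\preceq\rho$ of it. So the number of them in $U$ is
$$\preceq\frac{\min(l_1,\rho)\min(l_2,\rho)}r\le\frac{\rho^2W(E)}{rW(\tilde E)}.$$
The last inequality holds because $\tilde E$ is no more eccentric than $E$. Therefore
$$\nu'(U)\preceq\beta b^{-a_0}\rho^dW(E)=\beta b^{-a_0}L^{d/2}\|U\|,$$
and so $\capa_\rho(\cL_i)\preceq\beta b^{-a_0}L^{d/2}V_i$.

Combining this with \eqref{eq:step1} and \eqref{eq:step2}, we obtain
$$V_l\preceq L^{O(\kappa)}L^{2+d/2}\beta^{-1}b^{-a_0}V_i.$$
Finally, $\beta\succeq b$ by \eqref{eq:branch}, and $2+\frac d2=a_0+1=\frac{n+3}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slabinc}]
Apply Lemma \ref{lem:flat} with $m=m_2$ to $(\log_Kb_h)_{1\le h\le N}$. The length of each block $(i,l]$ is a multiple of $m_1^*$, and every block but the first has $l\le2i$.

Consider an $m_2$-flat block other than the first. If its average is at least $\kappa$, then Proposition \ref{prop:window} applies. If its average is less than $\kappa$, then $b\le L^\kappa$, and Lemma \ref{lem:easy} gives the same conclusion.

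The remaining blocks have total length at most $2N/m_2\le\kappa N$. On them we use Lemma \ref{lem:easy}, at a total cost $\preceq R^{O(\kappa)}$. The product of $L/b\geq1$ over all blocks is $\lambda^{-1}$. Hence
$$|X_S|\lesssim V_N\preceq R^{O(\kappa)}\lambda^{-\frac{n+3}2}V_0\le R^{O(\kappa)}\lambda^{-\frac{n+3}2}|Y|,$$
as required.
\end{proof}

\end{document}
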